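\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Formulae for entanglement in linear coherent feedback networks of multiple nondegenerate optical parametric amplifiers: the lossy, finite bandwidth case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a closed formula for the Einstein-Podolsky-Rosen (EPR) entanglement generated by a coherent feedback (CFB) chain of $N$ nondegenerate optical parametric amplifiers (NOPAs). The formula holds for every $N$ and every frequency, in the presence of amplification losses, transmission losses and time delays. The stability threshold is found exactly and does not depend on the delays, and the limit $N\to\infty$ is evaluated. We then determine the best two-mode squeezing over all networks of lossy NOPAs, passive optics and linear measurement feedback on an arbitrary graph of lossy channels. Two NOPAs always suffice to approach this optimum. When only the two end stations are pumped, the dual-NOPA CFB system with suitable mirrors attains it.
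\end{abstract}

\section{Introduction}
\label{sec:intro}
Continuous-variable teleportation and many related protocols rely on entangled light shared by two distant parties, Alice and Bob \cite{Weedbrook2012}. A standard source is the nondegenerate optical parametric amplifier (NOPA), in which a pumped nonlinear crystal creates photon pairs in two cavity modes \cite{Ou1992}. Its two output beams show Einstein-Podolsky-Rosen (EPR) entanglement when their two-mode squeezing spectra lie below shot noise \cite{Vitali2006}.

Coherent feedback (CFB) increases the squeezing available at a given pump power \cite{Gough2009}. Shi and Nurdin proposed a loop of two NOPAs \cite{SN2015qip} and then a chain of $N$ NOPAs through which two fields travel in opposite directions \cite{SN2015qic}. In \cite{SN2015qic} the stability threshold without delays is identified as the first root of a determinant, and the effects of losses and delays on entanglement are studied numerically for $N\le6$. In \cite{SN2016} they obtained the optimal squeezing for all $N$ through a nonlinear recursion, for a lossless chain of infinite bandwidth. That paper leaves three problems open: the effect of losses, the limit $N\to\infty$, and other interconnections of the NOPAs.

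On the last problem, the works \cite{SN2015acc,SN2015loc} find locally optimal static interconnections of two NOPAs, and \cite{Nurdin2012} studies a scheme with measurement feedback. Several general limitations are also known. Gaussian operations cannot distill Gaussian entanglement \cite{Eisert2002,Giedke2002}, Gaussian entanglement swapping does not outperform direct transmission \cite{Hoelscher2011}, and Gaussian stations do not act as repeaters \cite{Namiki2014,Ahmed2026}. For the standard squeezer designs, the ratio of loss rate to gain rate sets a noise floor \cite{Dean2026}. These results do not give the optimal spectrum of a network that has both closed optical loops and lossy amplifiers.

In this paper we address all three problems. Theorem~\ref{th:chain} expresses the spectra of the lossy, delayed, finite bandwidth chain in elementary functions, and Theorem~\ref{th:stability} gives the exact condition for its stability. Corollary~\ref{co:limit} gives the limit of many NOPAs. In the setting of \cite{SN2016} the formula reduces to
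\begin{equation}
V_\pm=2\tan^2\left(\frac{\pi}{4}-N\arctan\frac{\epsilon}{\gamma}\right),
\label{eq:lossless}
\end{equation}
where $\epsilon$ is the pump amplitude and $\gamma$ is the damping rate of the mirrors. Theorem~\ref{th:general} gives the exact optimum over all networks of NOPAs on any graph of lossy channels, and Corollary~\ref{co:dual} shows that the dual-NOPA loop is globally optimal among networks pumped at the two ends.

Some of the tools are classical. The trigonometric solution of a periodic chain goes back to Stokes' treatment of a pile of plates \cite{Stokes1862}. The stability proof is a discrete analogue of Picone's identity in Sturm theory. The weights used for Theorem~\ref{th:general} play a role similar to that of the covariance matrix inequalities in \cite{Giedke2002}.

The paper is arranged as follows. Section~\ref{sec:prelim} reviews linear quantum systems, EPR entanglement and the NOPA. Section~\ref{sec:system} describes the chain, settles its stability and defines the general system. Section~\ref{sec:epr} presents the entanglement formulae, and Section~\ref{sec:conclusion} concludes. The two theorems on entanglement are proved in the Appendix.

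\section{Preliminaries}
\label{sec:prelim}
We write $\imath=\sqrt{-1}$. The symbol $\cdot^*$ stands for the conjugate of a number or the adjoint of an operator, and $\cdot^\#$ for the entrywise conjugate of a vector. A field $\xi$ has quadratures $\xi^q=\xi+\xi^*$ and $\xi^p=(\xi-\xi^*)/\imath$. The Laplace variable is $s$. In the Laplace domain, $\xi^*$ means the transform of $\xi(t)^*$.

\subsection{Linear quantum systems}
The systems considered here obey linear quantum Langevin equations driven by finitely many independent vacuum fields $\xi_k$ \cite{Gardiner2004}. A system is \emph{stable} if its equations, with all inputs set to zero, have no nonzero solution proportional to $e^{st}$ with $\re s\ge0$. For the chain studied below, the cavity modes obey a retarded delay equation, so this is equivalent to exponential stability \cite{Hale1993}. In a stable system the equations at $s=\imath\omega$ have a unique solution.

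\subsection{EPR entanglement between two continuous-mode fields}
Let $\xi_{out,a}$ and $\xi_{out,b}$ be the fields received by Alice and Bob, and write
\begin{equation}
E=\xi_{out,a}+\xi_{out,b}^*=\sum_k\left(c_k(s)\xi_k+d_k(s)\xi_k^*\right).
\end{equation}
The two-mode squeezing spectra $V_+$ and $V_-$ are the spectra of $\xi_{out,a}^q+\xi_{out,b}^q=E+E^*$ and $\xi_{out,a}^p-\xi_{out,b}^p=(E-E^*)/\imath$. The fields are EPR entangled at $\omega$ if $V(\imath\omega)=V_+(\imath\omega)+V_-(\imath\omega)<4$ \cite{Vitali2006}.

Each spectrum is the squared norm of the corresponding row of transfer functions from the input quadratures \cite{Gough2010,Nurdin2012}. The row of $E$ is $e=[(c_k+d_k)/2,\ \imath(c_k-d_k)/2]_k$, so $V_\pm(\imath\omega)=\|e(\imath\omega)\pm e(-\imath\omega)^\#\|^2$. Hence
\begin{equation}
V(\imath\omega)=2S(\imath\omega)+2S(-\imath\omega),\qquad
S=\|e\|^2=\frac12\sum_k\left(|c_k|^2+|d_k|^2\right).
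\label{eq:VS}
\end{equation}
If for each $k$ one of $c_k,d_k$ vanishes identically, the two rows are orthogonal and $V_+=V_-$.

\subsection{The nondegenerate optical parametric amplifier (NOPA)}
A NOPA has cavity modes $a,b$, pump amplitude $\epsilon>0$, mirror damping rates $\gamma_a,\gamma_b$ and amplification loss rate $\kappa\ge0$. With $\zeta=\kappa+2s$, its equations are \cite{Ou1992,SN2016}
\begin{equation}
\begin{aligned}
(\gamma_a+\zeta)a-\epsilon b^*&=-2\sqrt{\gamma_a}\,\xi_{in,a}-2\sqrt{\kappa}\,\xi_{loss,a},\\
(\gamma_b+\zeta)b^*-\epsilon a&=-2\sqrt{\gamma_b}\,\xi_{in,b}^*-2\sqrt{\kappa}\,\xi_{loss,b}^*,
\end{aligned}
\label{eq:nopa}
\end{equation}
and its outputs are $\sqrt{\gamma_a}\,a+\xi_{in,a}$ and $\sqrt{\gamma_b}\,b+\xi_{in,b}$. We call (\ref{eq:nopa}) the $(a,b^*)$ block. The $(b,a^*)$ block is obtained by exchanging $a$ and $b$. An isolated NOPA is stable if $(\gamma_a+\kappa)(\gamma_b+\kappa)>\epsilon^2$. We put $K=\kappa/\epsilon$.

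\section{$N$-NOPA systems with losses and delays}
\label{sec:system}
The CFB chain of \cite{SN2015qic} consists of $N\ge2$ identical NOPAs with $\gamma_a=\gamma_b=\gamma$. For $1\le j<N$ they are connected by
\begin{align*}
\xi_{in,a,j+1}(t)&=\alpha\,\xi_{out,a,j}(t-\tau)+\sqrt{1-\alpha^2}\,\xi_{BS,a,j}(t),\\
\xi_{in,b,j}(t)&=\alpha\,\xi_{out,b,j+1}(t-\tau)+\sqrt{1-\alpha^2}\,\xi_{BS,b,j}(t),
\end{align*}
where $0<\alpha\le1$, $\tau\ge0$, and the fields $\xi_{BS}$, $\xi_{in,a,1}$ and $\xi_{in,b,N}$ are in the vacuum state. Alice receives $\xi_{out,a}=e^{\imath\theta_a}\xi_{out,a,N}$ and Bob receives $\xi_{out,b}=e^{\imath\theta_b}\xi_{out,b,1}$. For the chain we assume
\[
\kappa<\epsilon<\gamma+\kappa ,
\]
that is, the pump exceeds the internal loss and each NOPA is below its own threshold. The setting of \cite{SN2016} is $\alpha=1$, $\kappa=0$, $\omega=0$.

\subsection{Transformation of the CFB chain}
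Set the noise inputs to zero and define
\begin{align*}
f_j^-&=(-1)^{j-1}\xi_{in,a,j},& f_j^+&=(-1)^j\xi_{out,a,j},& x_j&=f_j^-+f_j^+,\\
g_j^+&=(-1)^{j-1}\xi_{in,b,j}^*,& g_j^-&=(-1)^j\xi_{out,b,j}^*,& y_j&=g_j^-+g_j^+.
\end{align*}
With $z=\alpha e^{-s\tau}$, the $(a,b^*)$ block of the chain becomes
\begin{equation}
\begin{aligned}
\gamma(f_j^+-f_j^-)&=\epsilon y_j-\zeta x_j,&\qquad f_{j+1}^-&=zf_j^+,\\
\gamma(g_j^--g_j^+)&=\epsilon x_j-\zeta y_j,& g_j^+&=zg_{j+1}^-.
\end{aligned}
\label{eq:chain}
\end{equation}
The other block obeys the same equations. Put $F_{j-1}=f_j^-$, $F_j=zf_j^+$, $G_j=g_j^+$ and $G_{j-1}=zg_j^-$ for $1\le j\le N$. Adding and subtracting the equations on the left of (\ref{eq:chain}) gives
\begin{equation}
x_j\pm y_j=\frac{2\gamma(F_{j-1}\pm G_j)}{\gamma+\zeta\mp\epsilon},\qquad
F_j\pm G_{j-1}=\lambda_\pm(F_{j-1}\pm G_j),
\label{eq:pm}
\end{equation}
where
\begin{equation}
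\lambda_\pm(s)=\alpha e^{-s\tau}\,\frac{\gamma-\kappa-2s\pm\epsilon}{\gamma+\kappa+2s\mp\epsilon}.
\end{equation}
In terms of $T=(\lambda_++\lambda_-)/2$ and $R=(\lambda_+-\lambda_-)/2$,
\begin{equation}
F_j=TF_{j-1}+RG_j,\qquad G_{j-1}=RF_{j-1}+TG_j .
\label{eq:TR}
\end{equation}
For $\re s\ge0$ we have $R\ne0$ and $|\lambda_-|<1$. In particular, $T=0$ implies $|R|<1$.

Suppose that $T\neq0$ and $\lambda_\pm^2\ne1$. Choose complex angles $\vartheta,\phi$ such that
\begin{equation}
\tan\frac\vartheta2\,\tan\frac\phi2=\frac{\lambda_+-1}{\lambda_++1},\qquad
\frac{\tan(\vartheta/2)}{\tan(\phi/2)}=\frac{1-\lambda_-}{1+\lambda_-}.
\label{eq:angles}
\end{equation}
Such angles exist, because these equations give $\tan^2(\vartheta/2)=-1$ only if $T=0$, and $\tan^2(\phi/2)=-1$ only if $R=0$. Write
\[
\delta=\frac{\phi+\vartheta}{2},\qquad \delta'=\frac{\phi-\vartheta}{2},\qquad \Theta=N\vartheta+\phi .
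\]
Then (\ref{eq:angles}) says that $\lambda_+=\cos\delta'/\cos\delta$ and $\lambda_-=\sin\delta'/\sin\delta$. Equivalently, $T=\sin\phi/\sin2\delta$ and $R=\sin\vartheta/\sin2\delta$. By the sum-to-product formulae, for every constant $\sigma$ the sequences
\begin{equation}
F_j=\sin(j\vartheta+\sigma),\qquad G_j=\sin(j\vartheta+\sigma+\phi)
\label{eq:trig}
\end{equation}
solve (\ref{eq:pm}), with
\begin{equation}
\begin{aligned}
F_{j-1}+G_j&=2\cos\delta\,\sin(j\vartheta+\sigma+\delta'),\\
F_{j-1}-G_j&=-2\sin\delta\,\cos(j\vartheta+\sigma+\delta').
\end{aligned}
\label{eq:trigpm}
\end{equation}

\subsection{Stability}
At $s=0$ we have $T,R>0$ and $|T-R|<1$. If also $T+R>1$, there is a triangle with sides $1,T,R$. By the law of sines, we may then take $\vartheta$ and $\phi$ to be its angles opposite $R$ and $T$, respectively.

\begin{theorem}\label{th:stability}
For every delay $\tau\ge0$, the CFB chain is stable if and only if, at $s=0$,
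\begin{equation}
T+R\le1,\qquad\text{or}\qquad T+R>1\ \text{ and }\ N\vartheta+\phi<\pi .
\label{eq:stab}
\end{equation}
\end{theorem}
\begin{proof}
The chain is unstable exactly when (\ref{eq:TR}) has a nonzero solution with $F_0=G_N=0$ for some $s$ with $\re s\ge0$.

\emph{A positive solution.} Assume (\ref{eq:stab}). We claim that the solution at $s=0$ with $F_0=0$, $G_0=1$ satisfies
\begin{equation}
F_j>0,\quad G_j>0\qquad(1\le j\le N).
\label{eq:positive}
\end{equation}
If $T+R>1$, this follows from (\ref{eq:trig}) with $\sigma=0$. If $T+R\le1$, it follows by induction. Indeed, $0\le F_{j-1}\le G_{j-1}$ gives $TG_j\ge(1-R)G_{j-1}\ge TG_{j-1}$, and then $0<F_j\le(T+R)G_j\le G_j$. Increasing $F_0$ slightly yields a solution of (\ref{eq:chain}) at $s=0$ whose entries are all positive. We mark this solution by hats.

\emph{Sufficiency.} Take any solution of (\ref{eq:chain}) with $\re s\ge0$ and set
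\[
P_j^\pm=\hat g_j^\pm/\hat f_j^\pm,\qquad W_j^\pm=P_j^\pm|f_j^\pm|^2-|g_j^\pm|^2/P_j^\pm .
\]
Since $P_{j+1}^-=P_j^+/\alpha^2$ and $|z|\le\alpha$, we have $W_{j+1}^-\le W_j^+$.

We next show that $W_j^+\le W_j^-$, dropping the index $j$. By (\ref{eq:chain}) and $\kappa<\epsilon$,
\[
w:=\hat g^-\hat f^+-\hat g^+\hat f^-=\frac{\epsilon(\hat x^2+\hat y^2)-2\kappa\hat x\hat y}{2\gamma}>0,
\qquad P^\mp=\frac{\hat y}{\hat x}\pm\frac{w}{\hat x\hat f^\mp}.
\]
Also $\gamma(|f^-|^2-|f^+|^2)=(\re\zeta)|x|^2-\epsilon\re(x^*y)$, and the Cauchy-Schwarz inequality gives $|f^-|^2/\hat f^-+|f^+|^2/\hat f^+\ge|x|^2/\hat x$. Therefore
\[
P^-|f^-|^2-P^+|f^+|^2\ge\frac{\hat y}{\gamma\hat x}\left(\kappa|x|^2-\epsilon|x||y|\right)+\frac{w|x|^2}{\hat x^2}.
\]
In the same way,
\[
\frac{|g^+|^2}{P^+}-\frac{|g^-|^2}{P^-}\ge\frac{\hat x}{\gamma\hat y}\left(\kappa|y|^2-\epsilon|x||y|\right)+\frac{w|y|^2}{\hat y^2}.
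\]
Adding these and inserting $w$, we get
\[
W^--W^+\ge\frac{\epsilon(\hat x^2+\hat y^2)}{2\gamma}\left(\frac{|x|}{\hat x}-\frac{|y|}{\hat y}\right)^2\ge0 .
\]

If $F_0=G_N=0$, then $0\le W_N^+\le W_1^-=-|g_1^-|^2/P_1^-$, so $G_0=0$. When $T(s)\ne0$, (\ref{eq:TR}) now forces all amplitudes to vanish. When $T(s)=0$, they vanish because $|R|<1$. Thus the chain is stable.

\emph{Necessity.} For real $s\ge0$ define $\Delta_0=1$, $\Pi_0=0$ and
\[
\Delta_j=\Delta_{j-1}-R\Pi_{j-1},\qquad \Pi_j=T^2\Pi_{j-1}+R\Delta_j .
\]
Then $\Delta_{j+1}=(1+T^2-R^2)\Delta_j-T^2\Delta_{j-1}$. If $T\ne0$, the sequences $F_j=T^{-j}\Pi_j$ and $G_j=T^{-j}\Delta_j$ solve (\ref{eq:TR}).

Suppose that (\ref{eq:stab}) fails, and let $k\le N$ be the first index with $k\vartheta+\phi\ge\pi$. Then $\Delta_k(0)=T^k\sin(k\vartheta+\phi)/\sin\phi\le0$. As $s\to\infty$, $R\to0$ and $T$ stays bounded, so every $\Delta_j\to1$. Hence there is a largest $s_0\ge0$ at which one of $\Delta_1,\dots,\Delta_N$ vanishes, and all of them are nonnegative at $s_0$.

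If $\Delta_j(s_0)=0$ with $j<N$, then $\Delta_{j+1}=-T^2\Delta_{j-1}\le0$, so $\Delta_{j+1}(s_0)=0$ as well. Thus $\Delta_N(s_0)=0$. Moreover $T(s_0)\ne0$, since otherwise $\Delta_N=(1-R^2)^{N-1}>0$. We obtain a solution with $F_0=G_N=0$ and $G_0=1$, so the chain is unstable.
\end{proof}

\subsection{$N$-NOPA general system}
We now let the interconnection be arbitrary. Fix a finite connected graph whose vertices are \emph{stations}, among them Alice's station $A$ and Bob's station $B$. Each edge has a power transmissivity in $(0,1]$. Let $\eta_{vw}$ be the largest product of transmissivities along a path from $v$ to $w$, with $\eta_{vv}=1$. Fix also a nonempty set $\mathcal P$ of pumped stations, and a loss ratio $K_v\ge0$ for each $v\in\mathcal P$.

\begin{definition}\label{def:admissible}
An admissible network is a well-posed, stable interconnection of finitely many elements of the following kinds:
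\begin{enumerate}
\item NOPAs at stations $v\in\mathcal P$, with any rates satisfying $\kappa\ge K_v\epsilon$;
\item passive time-invariant components at any station, that is, components whose transfer matrix is unitary on the imaginary axis, such as beam splitters, cavities and delay lines;
\item links along edges, in either direction and with any delays, each acting as a pure-loss channel with the transmissivity of its edge;
\item homodyne detectors and displacement modulators at any station, joined by a classical linear time-invariant controller that communicates freely between stations.
\end{enumerate}
Each optical output feeds at most one input at its station, and unconnected inputs are in the vacuum state. One unconnected output at $A$ is $\xi_{out,a}$, one at $B$ is $\xi_{out,b}$, and the others are discarded.
\end{definition}

This class contains the CFB chain, the general system of \cite{SN2016}, the systems of \cite{SN2015acc,SN2015loc}, and continuous entanglement swapping. Additional local losses are represented by beam splitters.

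\section{EPR entanglement}
\label{sec:epr}
Both entanglement formulae rest on one balance law. Fix an admissible network and $s=\imath\omega$. To every field $\xi$ in the network assign the coefficients $(c,d)$ with which signals added to $\xi$ and $\xi^*$ appear in $E$. They solve the transposed network equations. They equal $(1,0)$ on $\xi_{out,a}$, $(0,1)$ on $\xi_{out,b}$, and $(0,0)$ on discarded outputs.

For the $(a,b^*)$ block of a NOPA, let $c'$ and $d'$ be the coefficients of its outputs. Transposing (\ref{eq:nopa}) gives numbers $X,Y$ with
\begin{equation}
(\gamma_a+\zeta)X-\epsilon Y=2\sqrt{\gamma_a}\,c',\qquad
(\gamma_b+\zeta)Y-\epsilon X=2\sqrt{\gamma_b}\,d' .
\label{eq:adjoint}
\end{equation}
The coefficients of $\xi_{in,a}$, $\xi_{in,b}^*$, $\xi_{loss,a}$ and $\xi_{loss,b}^*$ are, respectively,
\begin{equation}
c'-\sqrt{\gamma_a}X,\qquad d'-\sqrt{\gamma_b}Y,\qquad-\sqrt\kappa X,\qquad-\sqrt\kappa Y.
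\label{eq:adjoint2}
\end{equation}
The other block is treated in the same way.

For a station $v$, let $C_v$ and $D_v$ be the sums of $|c|^2$ and $|d|^2$ over its vacuum inputs, including the loss inputs of its NOPAs. For a link $l$, let $\eta_l$ be its transmissivity and $(c_l,d_l)$ the coefficients at its receiving end. Finally, define
\begin{equation}
J_v=\sum_{\text{NOPA blocks at }v}\epsilon\re(X^*Y)+\sum_{\text{detected fields at }v}|c|^2 .
\label{eq:J}
\end{equation}

\begin{proposition}\label{pr:balance}
At every station $v$,
\begin{equation}
\begin{aligned}
C_v+\sum_{l\text{ into }v}|c_l|^2-\sum_{l\text{ out of }v}\eta_l|c_l|^2&=\mathbf 1_{v=A}+J_v,\\
D_v+\sum_{l\text{ into }v}|d_l|^2-\sum_{l\text{ out of }v}\eta_l|d_l|^2&=\mathbf 1_{v=B}+J_v .
\end{aligned}
\label{eq:balance}
\end{equation}
Moreover, $S(\imath\omega)=1+\sum_vJ_v$.
\end{proposition}
\begin{proof}
For each local component, compare the sum of $|c|^2$ over its inputs with the sum over its outputs, and do the same for $|d|^2$. The sums agree for passive components and modulators. A homodyne detector has no optical output, and its input has $|c|=|d|$ because it measures a quadrature. For a NOPA block, (\ref{eq:adjoint}) and $\re\zeta=\kappa$ give
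\[
|c'-\sqrt{\gamma_a}X|^2+\kappa|X|^2-|c'|^2=\epsilon\re(X^*Y),
\]
and the corresponding expression in $d'$ and $Y$ has the same value. When we sum over the components at $v$, the internal fields cancel. The coefficients at the sending end of a link have moduli $\sqrt{\eta_l}|c_l|$ and $\sqrt{\eta_l}|d_l|$, so (\ref{eq:balance}) follows.

The vacuum input of link $l$ contributes $(1-\eta_l)(|c_l|^2+|d_l|^2)$ to $2S$. Summing both lines of (\ref{eq:balance}) over $v$ therefore gives $2S=2+2\sum_vJ_v$.
\end{proof}

\subsection{The CFB chain}
The following theorem gives the spectra of the chain and the optimal phase shifts.

\begin{theorem}\label{th:chain}
Let the CFB chain be stable, and let $\vartheta,\phi$ solve (\ref{eq:angles}) at $s=\imath\omega$. Define
\[
M_+=\frac{4\gamma\epsilon\,|\cos\delta|^2}{(\gamma+\kappa-\epsilon)^2+4\omega^2},\qquad
M_-=\frac{4\gamma\epsilon\,|\sin\delta|^2}{(\gamma+\kappa+\epsilon)^2+4\omega^2},
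\]
\[
\Sigma_\pm=\frac12\left(\frac{\sinh(N\im\vartheta)}{\sinh(\im\vartheta)}\pm\frac{\sin(N\re\vartheta)}{\sin(\re\vartheta)}\right),
\]
where quotients $0/0$ are read as limits, and
\begin{equation}
S_e=1+\frac{M_+\Sigma_+-M_-\Sigma_-}{|\cos(\Theta/2)|^2},\qquad
S_o=1+\frac{M_+\Sigma_--M_-\Sigma_+}{|\sin(\Theta/2)|^2}.
\label{eq:Seo}
\end{equation}
Then, with $\chi=(-1)^N\cos(\theta_a+\theta_b)$,
\begin{equation}
V_+(\imath\omega)=V_-(\imath\omega)=(1-\chi)S_e+(1+\chi)S_o .
\label{eq:main}
\end{equation}
The frequencies with $T=0$ or $\lambda_\pm^2=1$ are isolated, and there (\ref{eq:main}) holds by continuity.

The optimal two-mode squeezing is thus $V_\pm=2\min(S_e,S_o)$. At $\omega=0$ one always has $S_o<S_e$, so the optimal phases are $\theta_a+\theta_b\equiv N\pi\pmod{2\pi}$, whatever the losses.
\end{theorem}
\begin{proof}
See the Appendix.
\end{proof}

In the next three corollaries, $V_\pm=2S_o$ denotes the optimal squeezing at $\omega=0$. This is also the squeezing in the infinite bandwidth limit without delays.

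\begin{corollary}\label{co:amp}
Let $\alpha=1$. Then $\phi=\arccos K$ and $\vartheta=2\arctan(\sqrt{\epsilon^2-\kappa^2}/\gamma)$. The chain is stable if and only if
\[
\frac\epsilon\gamma<\frac{1}{\sqrt{1-K^2}}\tan\frac{\pi-\arccos K}{2N},
\]
and in that case
\[
V_\pm=2-\frac{4\left(\sin N\vartheta-KN\sin\vartheta\right)}{\sqrt{1-K^2}\,\left(1-\cos(N\vartheta+\phi)\right)} .
\]
For $K=0$ the threshold is $\tan(\pi/4N)$, and $V_\pm$ is given by (\ref{eq:lossless}).
\end{corollary}
\begin{proof}
The right-hand sides of (\ref{eq:angles}) are $(\epsilon-\kappa)/\gamma$ and $(\epsilon+\kappa)/\gamma$, which gives the angles. Also
\[
\cos\delta=\cos\frac\vartheta2\cos\frac\phi2\;\frac{\gamma+\kappa-\epsilon}{\gamma},\qquad
\sin\delta=\cos\frac\vartheta2\sin\frac\phi2\;\frac{\gamma+\kappa+\epsilon}{\gamma},
\]
and $\epsilon/\gamma=\tan(\vartheta/2)/\sin\phi$. Hence $M_\pm=(1\pm K)\sin\vartheta/\sin\phi$, and Theorems~\ref{th:stability} and~\ref{th:chain} apply. For $K=0$ the result is $2(1-\sin N\vartheta)/(1+\sin N\vartheta)$, which equals (\ref{eq:lossless}).
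\end{proof}

The thresholds $\tan(\pi/4N)$ agree with the lossless values tabulated in \cite{SN2015qic}. From now on, write $\alpha^{N-1}=e^{-L}$ for the amplitude transmissivity of the whole line.

\begin{corollary}\label{co:limit}
Let $N\to\infty$ with $K$, $L$ and $r=2N\epsilon/\gamma$ fixed. Suppose that $r>\mu:=Kr+L$, and put $\Lambda=\sqrt{r^2-\mu^2}$. For large $N$, the chain is stable if $\Lambda+\arccos(\mu/r)<\pi$ and unstable if $\Lambda+\arccos(\mu/r)>\pi$. In the stable case,
\[
\lim_{N\to\infty}V_\pm=2-\frac{4r\left(r\Lambda^{-1}\sin\Lambda-\mu\right)}{r-\mu\cos\Lambda+\Lambda\sin\Lambda}.
\]
\end{corollary}
\begin{proof}
We have $\lambda_\pm=1+(\pm r-\mu)/N+O(N^{-2})$. By (\ref{eq:angles}), $N\vartheta\to\Lambda$ and $\cos\phi\to\mu/r$. Consequently $NM_\pm\to r\pm\mu$, $\Sigma_\pm/N\to(1\pm\Lambda^{-1}\sin\Lambda)/2$, and $2r\sin^2(\Theta/2)\to r-\mu\cos\Lambda+\Lambda\sin\Lambda$.
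\end{proof}

In this limit the total pump power, which is proportional to $N\epsilon^2$, tends to zero as $1/N$ at fixed $\gamma$. Without losses the limit is $2\tan^2(\pi/4-r/2)$, the squeezing of a mirrorless backward-wave parametric oscillator \cite{Gatti2017}.

\begin{corollary}\label{co:small}
For fixed $N$ and small $K$ and $L$, the chain has a stability threshold at $\epsilon/\gamma=\tan(\pi/4N)+O(K+L)$. As the pump increases to this threshold, $V_\pm$ tends to
\begin{equation}
2L+2KN\sin\frac{\pi}{2N}+O\left((K+L)^2\right).
\label{eq:small}
\end{equation}
\end{corollary}
\begin{proof}
Near zero loss, $\Theta$ is a smooth function of $(\epsilon/\gamma,K,L)$, and at zero loss it equals $\pi/2+2N\arctan(\epsilon/\gamma)$. The implicit function theorem gives the threshold, at which $\vartheta=\pi/2N+O(K+L)$. At $\Theta=\pi$ the odd solution constructed in the Appendix has $F_j=\cos j\vartheta$. By its mirror symmetry, (\ref{eq:VS}) becomes
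\[
S_o=(f_N^+)^2+(1-\alpha^2)\sum_{j=1}^{N-1}(f_j^+)^2+\frac\kappa\gamma\sum_{j=1}^Nx_j^2 .
\]
The first term is $O((K+L)^2)$. At zero loss the two sums equal $(N-1)/2$ and $2N\cos^2(\pi/4N)$. To first order, $1-\alpha^2=2L/(N-1)$ and $\kappa/\gamma=K\tan(\pi/4N)$, which gives (\ref{eq:small}).
\end{proof}

\subsection{The general system}
We now optimize over the interconnection, the number of NOPAs and all of their parameters.

\begin{theorem}\label{th:general}
For $v\in\mathcal P$ and $0\le\nu\le1$, let
\[
\Phi_v(\nu)=\frac{\nu}{\eta_{vA}}+\frac{1-\nu}{\eta_{vB}}+2K_v\sqrt{\frac{\nu(1-\nu)}{\eta_{vA}\eta_{vB}}},
\qquad
\Phi=\max_{0\le\nu\le1}\ \min_{v\in\mathcal P}\Phi_v(\nu).
\]
At every frequency $\omega$, the infimum over all admissible networks is
\begin{equation}
\inf V(\imath\omega)=4\left(1-\frac1\Phi\right).
\label{eq:optimum}
\end{equation}
It is approached by networks that contain at most two NOPAs and no detectors.
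\end{theorem}
\begin{proof}
See the Appendix.
\end{proof}

Suppose that $K_v\ge K$ for all $v\in\mathcal P$. Taking $\nu=1/2$ and using $\eta_{vA}\eta_{vB}\le\eta_{AB}$, we find that on every graph
\[
V(\imath\omega)\ge4\left(1-\frac{\sqrt{\eta_{AB}}}{1+K}\right).
\]
The right-hand side is the value reached by a single NOPA halfway along the best path. If no pumped station is available there, two sources can be strictly better than one. For example, take one edge of transmissivity $\eta<1$ and $K=0$. Then (\ref{eq:optimum}) equals $4(1-\eta)$ when one end is pumped, and $4(1-\eta)/(1+\eta)$ when both ends are pumped.

\begin{corollary}\label{co:dual}
Place $N$ pumped stations on a line, with Alice and Bob at its ends, edge transmissivity $\alpha^2<1$, and $K_v=K$. Then
\begin{equation}
\inf V=4\left(1-\frac{\alpha^{N-1}}{K+b_N}\right),\qquad
b_N=\begin{cases}1,&N\text{ odd},\\(\alpha+\alpha^{-1})/2,&N\text{ even}.\end{cases}
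\label{eq:line}
\end{equation}
For $N=2$, this value is attained at $\omega=0$ by the dual-NOPA CFB system with $\theta_a=\theta_b=0$, in which the modes $a_1,b_2$ have mirror rate $\gamma'$ and the modes $a_2,b_1$ have mirror rate $\gamma''$, where
\[
\gamma'=\kappa+\epsilon/\alpha,\qquad
\sqrt{\gamma''}=\sqrt{\gamma'}+\sqrt{2\kappa+\epsilon(\alpha+\alpha^{-1})} .
\]
This system is stable for every delay.
\end{corollary}
\begin{proof}
The function $\min_v\Phi_v$ is concave and symmetric under $\nu\mapsto1-\nu$, so it is largest at $\nu=1/2$. At the $j$-th station,
\[
\Phi_j(1/2)=\alpha^{1-N}\left(K+\cosh((N+1-2j)\ln\alpha)\right).
\]
Minimizing over $j$ gives (\ref{eq:line}).

Let $N=2$ and $\omega=0$. At the first NOPA take $d'=1$, $Y=(\sqrt{\gamma''}-\sqrt{\gamma'})^{-1}$, $X=-\alpha Y$ and $c'=\sqrt{\gamma'}X$. At the second NOPA take the mirror image of these values. The choice of $\gamma'$ and $\gamma''$ makes (\ref{eq:adjoint}) hold. The link equations hold because $\alpha(1-\sqrt{\gamma''}Y)=c'$. By Proposition~\ref{pr:balance},
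\[
S=1-2\epsilon\alpha Y^2=1-\frac{\alpha}{K+b_2}.
\]

For stability, put $\Gamma=\sqrt{\gamma'\gamma''}$, so that $\Gamma\ge\epsilon(\alpha^{-1}+\sqrt{1+\alpha^{-2}})$. Each NOPA is then stable. The loop gain is $z^2h(s)^2$, where
\[
h(s)=\frac{2\epsilon\Gamma}{(\gamma'+\zeta)(\gamma''+\zeta)-\epsilon^2}.
\]
The poles of $h$ are real and negative. Hence $|h(s)|\le h(0)\le2\epsilon\Gamma/(\Gamma^2-\epsilon^2)\le\alpha$ for $\re s\ge0$, and the loop gain has modulus less than one.
\end{proof}

When $\kappa=0$, the response at $\omega=0$ depends on the mirrors only through $\gamma'\gamma''$. The original dual-NOPA system of \cite{SN2015qip} is then globally optimal at $\epsilon/\gamma=(\sqrt{1+\alpha^2}-1)/\alpha$. Unpumped stations between the ends do not change $\Phi$, so the comparison includes the systems of \cite{SN2015loc}.

For small losses, (\ref{eq:line}) corresponds to $V/2=2L+2K+O((K+L)^2)$. Comparing with (\ref{eq:small}), the uniform chain at threshold is optimal to first order in the transmission loss. Its amplification noise exceeds the optimum by the factor $N\sin(\pi/2N)$, which increases from $\sqrt2$ at $N=2$ to $\pi/2$ as $N\to\infty$.

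\section{Conclusion}
\label{sec:conclusion}
We have obtained the two-mode squeezing spectra and the stability threshold of the $N$-NOPA CFB chain with amplification losses, transmission losses, delays and finite bandwidth, together with the limit of many NOPAs. We have also found the best squeezing available to any admissible network on a given graph. A long chain reduces the pump power needed with given mirrors. At fixed loss ratios, however, no number of NOPAs improves on the best arrangement of two.

The optimality result concerns the sum criterion $V$ and linear networks with undepleted pumps, and it places no limit on the pump power. The best bandwidth under a joint constraint on pump power and transmission loss is not determined here.

\section*{APPENDIX}
\begin{proof}[Proof of Theorem~\ref{th:chain}]

\textbf{Part 1: Reduction to the chain equations.}
Only the $(a,b^*)$ blocks contribute to $E$. The $a$-fields have $d=0$ and the $b$-fields have $c=0$, so $V_+=V_-$. In terms of the coefficients of the fields, put
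\begin{align*}
f_j^-&=(-1)^{j-1}d_{out,b,j},& f_j^+&=(-1)^jd_{in,b,j},\\
g_j^+&=(-1)^{j-1}c_{out,a,j},& g_j^-&=(-1)^jc_{in,a,j}.
\end{align*}
By (\ref{eq:adjoint2}), $x_j=(-1)^{j-1}\sqrt\gamma\,Y_j$ and $y_j=(-1)^{j-1}\sqrt\gamma\,X_j$. Equations (\ref{eq:adjoint}) and the link relations $d_{out,b,j+1}=zd_{in,b,j}$, $c_{out,a,j}=zc_{in,a,j+1}$ then become exactly (\ref{eq:chain}).

The boundary values are $F_0=e^{-\imath\theta_b}$ and $G_N=(-1)^{N-1}e^{\imath\theta_a}$. After multiplication by a common phase, they are
\[
F_0=1,\qquad G_N=-e^{\imath\psi},\qquad\psi=\theta_a+\theta_b+N\pi .
\]
Proposition~\ref{pr:balance} gives $S=1+(\epsilon/\gamma)\sum_j\re(x_j^*y_j)$. Using (\ref{eq:pm}), we obtain
\begin{equation}
S=1+\gamma\epsilon\sum_{j=1}^N\left(\frac{|F_{j-1}+G_j|^2}{|\gamma+\zeta-\epsilon|^2}-\frac{|F_{j-1}-G_j|^2}{|\gamma+\zeta+\epsilon|^2}\right).
\label{eq:Ssum}
\end{equation}

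\textbf{Part 2: Evaluation.}
We have $\sin\Theta\ne0$, since otherwise (\ref{eq:trig}) with $\sigma=0$ would contradict stability. Let $m=j-(N+1)/2$.

The \emph{even} solution is (\ref{eq:trig}) with $\sigma=(\pi-\Theta)/2$, divided by $\cos(\Theta/2)$. It has $F_0=G_N=1$, and by (\ref{eq:trigpm}),
\[
F_{j-1}+G_j=\frac{2\cos\delta\cos m\vartheta}{\cos(\Theta/2)},\qquad
F_{j-1}-G_j=\frac{2\sin\delta\sin m\vartheta}{\cos(\Theta/2)} .
\]
The \emph{odd} solution is (\ref{eq:trig}) with $\sigma=-\Theta/2$, divided by $-\sin(\Theta/2)$. It has $F_0=1$ and $G_N=-1$, and
\[
F_{j-1}+G_j=-\frac{2\cos\delta\sin m\vartheta}{\sin(\Theta/2)},\qquad
F_{j-1}-G_j=\frac{2\sin\delta\cos m\vartheta}{\sin(\Theta/2)} .
\]
Now $2|\cos m\vartheta|^2$ and $2|\sin m\vartheta|^2$ equal $\cosh(2m\im\vartheta)\pm\cos(2m\re\vartheta)$. Summing the geometric series gives $\sum_m|\cos m\vartheta|^2=\Sigma_+$ and $\sum_m|\sin m\vartheta|^2=\Sigma_-$. Hence (\ref{eq:Ssum}) takes the values $S_e$ and $S_o$ on the even and odd solutions.

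The required solution is $(1-e^{\imath\psi})/2$ times the even solution plus $(1+e^{\imath\psi})/2$ times the odd solution. The cross terms in (\ref{eq:Ssum}) are odd in $m$ and sum to zero. Therefore
\[
2S=(1-\cos\psi)S_e+(1+\cos\psi)S_o,\qquad\cos\psi=\chi .
\]
Replacing $\omega$ by $-\omega$ conjugates the even and odd solutions, and so leaves $S_e$ and $S_o$ unchanged. Now (\ref{eq:VS}) gives (\ref{eq:main}).

The functions $\lambda_\pm$ are nonconstant and analytic near the imaginary axis, and $T\not\equiv0$, so the excluded frequencies are isolated. The spectra of a stable chain are continuous in $\omega$.

\textbf{Part 3: The optimal phases at $\omega=0$.}
Let $(x',y')$ and $(x'',y'')$ belong to the solutions with $(F_0,G_N)=(1,0)$ and $(0,1)$, respectively. By (\ref{eq:positive}), all $x_j''$ and $y_j''$ are positive. By mirror symmetry, so are all $x_j'$ and $y_j'$. The even and odd solutions are the sum and the difference of these two, so
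\[
S_e-S_o=\frac{2\epsilon}{\gamma}\sum_j\left(x_j'y_j''+x_j''y_j'\right)>0 .
\]
The optimum is therefore at $\chi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]

\textbf{Part 1: Weights on the stations.}
Call a nonnegative function $u$ on the stations \emph{slow} if $u_w\ge\eta u_v$ whenever $v$ and $w$ are joined by an edge of transmissivity $\eta$, in either order. Constants are slow, and the minimum of two slow functions is slow.

If $u$ is slow, then so is $H(u)=2-\min(u,1)$. Indeed, the values of the slow function $\min(u,1)$ at the ends of an edge differ by at most $1-\eta$. Since $H\ge1$, this gives $H(u_w)\ge H(u_v)-(1-\eta)\ge\eta H(u_v)$.

Let $\nu$ attain the maximum in the definition of $\Phi$, and put
\[
p_v^0=\frac{2\nu}{\Phi\,\eta_{vA}},\qquad q_v^0=\frac{2(1-\nu)}{\Phi\,\eta_{vB}} .
\]
These functions are slow, and $p_v^0+q_v^0+2K_v\sqrt{p_v^0q_v^0}\ge2$ for $v\in\mathcal P$. Define the slow functions
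\[
p=\min\left(p^0,H(q^0)\right),\qquad q=\min\left(q^0,H(p^0)\right).
\]
If $p_v^0+q_v^0\le2$, then $(p_v,q_v)=(p_v^0,q_v^0)$. Otherwise $p_v+q_v=2$: the pair is $(1,1)$ if both $p_v^0,q_v^0\ge1$, it is $(2-q_v^0,q_v^0)$ if $q_v^0<1$, and it is $(p_v^0,2-p_v^0)$ if $p_v^0<1$. In all cases,
\begin{equation}
2-p_v-q_v\ge0,\qquad 2-p_v-q_v\le2K_v\sqrt{p_vq_v}\quad(v\in\mathcal P).
\label{eq:weights}
\end{equation}
Also $p_A+q_B\le2/\Phi$.

\textbf{Part 2: The lower bound.}
Consider any admissible network at any frequency. We claim that at every station
\begin{equation}
p_vC_v+q_vD_v+(2-p_v-q_v)J_v\ge0 .
\label{eq:local}
\end{equation}
This is clear if $J_v\ge0$. If $J_v<0$, then $v\in\mathcal P$. By (\ref{eq:J}), the condition $\kappa\ge K_v\epsilon$, (\ref{eq:adjoint2}) and the Cauchy-Schwarz inequality,
\[
K_v|J_v|\le\sum_{\text{NOPA blocks at }v}\kappa|X||Y|\le\sqrt{C_vD_v}.
\]
Thus (\ref{eq:weights}) gives $(2-p_v-q_v)|J_v|\le2\sqrt{p_vq_vC_vD_v}\le p_vC_v+q_vD_v$, which proves (\ref{eq:local}).

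Multiply the two lines of (\ref{eq:balance}) by $p_v$ and $q_v$, respectively, and sum over $v$. A link $l$ from $v$ to $w$ contributes $(p_w-\eta_lp_v)|c_l|^2+(q_w-\eta_lq_v)|d_l|^2$. This is nonnegative because $p$ and $q$ are slow. Hence
\[
\sum_v(p_vC_v+q_vD_v)\le p_A+q_B+\sum_v(p_v+q_v)J_v .
\]
Together with (\ref{eq:local}), this yields $2\sum_vJ_v\ge-(p_A+q_B)\ge-2/\Phi$. By Proposition~\ref{pr:balance}, $S\ge1-1/\Phi$ at both $\omega$ and $-\omega$. The lower bound in (\ref{eq:optimum}) now follows from (\ref{eq:VS}).

\textbf{Part 3: Two NOPAs approach the bound.}
The number $\Phi$ is continuous in the $K_v$, and increasing $K_v$ only shrinks the admissible class. We may therefore assume that all $K_v>0$. For $v\in\mathcal P$ and $\rho>0$, consider the point
\[
(U^A,U^B)=\left(\frac{1+K_v\rho}{\eta_{vA}},\ \frac{1+K_v/\rho}{\eta_{vB}}\right)\in\mathbb R^2 .
\]
The infimum of $\nu U^A+(1-\nu)U^B$ over $\rho$ is $\Phi_v(\nu)$.

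Fix $\Phi'>\Phi$. The convex hull of all these points meets the quadrant $\{U^A<\Phi',\,U^B<\Phi'\}$. Otherwise a separating line would give some $\nu\in[0,1]$ with $\min_v\Phi_v(\nu)\ge\Phi'$, which is impossible. A point of the intersection lies in a polygon spanned by finitely many of the points. Moving it in the direction $(-1,-1)$ to the boundary of that polygon, we obtain a convex combination of just two points that still lies in the quadrant. Let these correspond to $(v_1,\rho_1)$ and $(v_2,\rho_2)$. Dividing their weights by $\Phi'$ gives $n_1,n_2\ge0$ with
\[
n_1+n_2=\frac1{\Phi'},\qquad n_1U_1^A+n_2U_2^A<1,\qquad n_1U_1^B+n_2U_2^B<1 .
\]

For $i=1,2$, place at $v_i$ a NOPA with vacuum inputs and rates
\[
\kappa=K_{v_i}\epsilon,\qquad\gamma_a=\kappa+\epsilon/\rho_i,\qquad\gamma_b=\kappa+\epsilon\rho_i .
\]
It is stable because $\kappa>0$. Send its $a$-output to Alice and its $b$-output to Bob along best paths. Using beam splitters, Alice combines her two received fields with amplitudes $(n_iU_i^A)^{1/2}$, and Bob combines his with amplitudes $-(n_iU_i^B)^{1/2}$. The remaining amplitude in each output comes from a vacuum port. The network has no loops, so it is stable.

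At $\omega=0$, the $i$-th NOPA has
\[
c'=\sqrt{n_i(1+K_{v_i}\rho_i)},\qquad d'=-\sqrt{n_i(1+K_{v_i}/\rho_i)} .
\]
Equations (\ref{eq:adjoint}) are solved by $X=\sqrt{n_i\rho_i/\epsilon}$ and $Y=-\sqrt{n_i/(\rho_i\epsilon)}$, so $\epsilon XY=-n_i$. Proposition~\ref{pr:balance} gives $S(0)=1-1/\Phi'$, that is, $V(0)=4(1-1/\Phi')$.

Finally, equalize the delays of the four paths with delay lines, and scale $\epsilon,\kappa,\gamma_a,\gamma_b$ by a common factor tending to infinity. Then $V(\imath\omega)\to V(0)$ for every fixed $\omega$. Letting $\Phi'$ decrease to $\Phi$ proves (\ref{eq:optimum}).
\end{proof}

\end{document}
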